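\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ER}{\exists\RR}
\newcommand{\T}{\mathcal{T}}
\tikzset{vertex/.style={circle,fill=black,inner sep=0pt,minimum size=4pt},
         edge/.style={line width=1.2pt,black!50}}

\title{On the Universality of Motions of Paradoxically Movable Graphs}
\author{Claude}
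\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is movable if some choice of edge lengths admits infinitely many non-congruent injective realizations in the plane. We show that a graph alone can impose arbitrary semialgebraic conditions on the lengths with which it moves: the sets of lengths attained by marked edges are exactly the semialgebraic cones defined over~$\QQ$. Deciding movability is complete for the existential theory of the reals. Hence, unless $\mathrm{NP}=\ER$, movable graphs have no characterization by efficiently checkable certificates, such as NAC-colorings. For Laman graphs, we prove that every component of a real algebraic set defined over $\QQ$ is dominated by a motion family.
\end{abstract}

A labeling of the edges of a graph by positive real numbers turns the graph into a planar linkage. The labeling is flexible if the linkage has infinitely many non-congruent realizations, and proper flexible if infinitely many of them are injective. A graph with a proper flexible labeling is called movable. By the theorem of Pollaczek-Geiringer~\cite{Geiringer} and Laman~\cite{Laman}, a graph is generically rigid exactly when it has a spanning Laman subgraph, that is, one with $n$ vertices and $2n-3$ edges in which any $n'\geq 2$ vertices span at most $2n'-3$ edges. All other graphs are movable. A generically rigid graph can move only with special edge lengths, and such a motion is called paradoxical.

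Paradoxical motions have been collected since the nineteenth century. The best known are the two motions of $K_{3,3}$ found by Dixon~\cite{Dixon}, which are the only ones of this graph~\cite{WalterHusty}. The motions of larger complete bipartite graphs are known as well~\cite{MT,KO}.

Two questions underlie this work. Which graphs are movable? And what are all proper flexible labelings of a given graph? If non-adjacent vertices may coincide, the first question has a combinatorial answer, due to Grasegger, Legersk\'y and Schicho~\cite{GLSflexible}. A connected graph has a flexible labeling if and only if it has a NAC-coloring: a surjective red--blue edge coloring in which no cycle has exactly one edge of some color. This property is NP-complete~\cite{Garamvolgyi}, even for maximum degree five~\cite{LL}, and it is easy to test for Laman graphs~\cite{Clinch}. For movability, \cite{GLSinjective} gives a necessary condition that is sufficient up to eight vertices, but not in general. The second question is the subject of~\cite{GLSclassification}, where NAC-colorings are used to classify the motions of $K_{3,3}$ and of a graph $Q_1$ on seven vertices. No characterization of movable graphs has been found, and we are not aware of an earlier hardness result.

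In this paper we determine how complicated the answers to both questions are. Our main result (Theorem~\ref{thm:main}) starts from any graph $H$ and any semialgebraic set $\Sigma$ of labelings of $H$ that is defined over $\QQ$ and invariant under scaling. It produces, in polynomial time, a generically rigid graph $G\supseteq H$ whose motions restrict precisely to the motions of $H$ with labeling in $\Sigma$. It follows that movability is complete for the class $\ER$ of the existential theory of the reals (Theorem~\ref{thm:complexity}). It also follows that algebraic curves can be drawn by graphs for which no lengths are specified (Corollary~\ref{cor:kempe}). A different construction shows that the motion families of Laman graphs are already universal (Theorem~\ref{thm:laman} and Corollary~\ref{cor:murphy}).

Universality and $\ER$-completeness are well known for linkages with \emph{given} edge lengths~\cite{Kempe,KM,Abbott,Schaefer,Abel}. Those constructions rely on choosing the lengths. Here all lengths are unknown, and any part of the graph might remain rigid while another part moves, so the graph itself has to force the lengths. Our building blocks are classical: Kempe's use of parallelograms to transport directions, Dixon's first motion, the Peaucellier inversor, and von Staudt's constructions as used by Mn\"ev~\cite{Mnev}. Prisms also appear in the reduction of~\cite{LL} for NAC-colorings.

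The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and states the earlier results that we need. Section~\ref{sec:gadgets} introduces two operations on graphs, which are combined in Section~\ref{sec:equal} to force two edges to have equal lengths. The main theorem and its consequences are proved in Section~\ref{sec:universality}. Section~\ref{sec:laman} treats Laman graphs.

\section{Preliminaries}\label{sec:prelim}

Graphs $G=(V_G,E_G)$ are finite, simple and connected. We identify the plane with $\CC$. A realization $\rho\colon V_G\to\CC$ induces the labeling $\lambda(uv)=|\rho(u)-\rho(v)|$. Two realizations are congruent if they differ by a direct isometry. We write $\Lambda_G\subseteq\RR_+^{E_G}$ for the set of proper flexible labelings. The irreducible components of its Zariski closure in $\RR^{E_G}$ are the \emph{motion families} of $G$. To classify the motions of $G$ in the sense of~\cite{GLSclassification} is to determine these components.

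\begin{definition}
A \emph{motion} of $G$ is a family $(\rho_t)_{t\in I}$ of injective realizations inducing one and the same labeling, where $I$ is an open interval and $t\mapsto\rho_t$ is analytic and semialgebraic. It is \emph{trivial} if all $\rho_t$ are congruent.
\end{definition}

An infinite semialgebraic set contains an analytic semialgebraic arc~\cite{BCR}. Hence $\Lambda_G$ is the set of labelings induced by nontrivial motions. If $G$ is not generically rigid, then every realization in some nonempty Zariski open set lies on a nontrivial motion~\cite{AR}.

Given a motion, we identify a vertex $v$ with the function $t\mapsto\rho_t(v)$. After composing with isometries depending on $t$, we may assume that the ends of any chosen edge are constant. For an edge $e=uv$, oriented arbitrarily, put $W_e=v-u$ and $Z_e=\overline{W_e}$, so that $W_eZ_e=\lambda(e)^2$. For vertices $v_1,\dots,v_k$, let $F(v_1,\dots,v_k)$ be the field generated over $\CC$ by the functions $v_i$ and $\overline{v_i}$. It has transcendence degree at most one. The \emph{algebraic degree} of $v$ over a field $L$ of such functions is $[L(v,\bar v):L]$.

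\begin{definition}
Two edges $e,f$ \emph{turn together} in a motion, written $e\sim f$, if $W_e/W_f$ is constant. A \emph{hinge} is a pair of distinct edges with a common vertex.
\end{definition}

A motion is trivial if and only if all edges turn together. By connectivity, every nontrivial motion has a hinge $(a,b)$ with $a\not\sim b$. The \emph{prism} is the graph formed by two disjoint triangles and a perfect matching between them.

\begin{lemma}\label{lem:basic}
The following hold in every motion.
\begin{enumerate}
\item\label{it:dyad} Let $u\neq u'$ be neighbors of $v$. Then $v$ has algebraic degree at most two over $F(u,u')$. If $|u-u'|$ is constant, then so is $(v-u)/(u'-u)$. In particular, the edges of a triangle turn together, and a vertex with two constant neighbors is constant.
\item\label{it:par} If $(u,v,v',u')$ is a 4-cycle with $uv\sim u'v'$, $uu'\sim vv'$ and $uv\not\sim uu'$, then it is a parallelogram, i.e., $v-u=v'-u'$.
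\item\label{it:prism} The edges of the two triangles of a prism all turn together.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:dyad}) Put $d=|u-u'|^2$, $\beta=\lambda(uv)$, $\alpha=\lambda(u'v)$ and $\zeta=(v-u)/(u'-u)$. Then $\zeta$ and $\bar\zeta$ are the roots of
\begin{equation}\label{eq:dyad}
d\,T^2-(d+\beta^2-\alpha^2)\,T+\beta^2 .
\end{equation}
If $d$ is constant, the continuous function $\zeta$ takes at most two values and is therefore constant.

(\ref{it:par}) Write $v'-u'=c(v-u)$ and $v'-v=c'(u'-u)$ with constants $c,c'$. Then $(1-c)(v-u)=(1-c')(u'-u)$, so $c=c'=1$.

(\ref{it:prism}) We use the valuation argument of~\cite{GLSflexible}. Suppose that $e\not\sim f$ for edges $e$ and $f$ of the first and second triangle. The field generated by all vertices has a valuation $\nu$, trivial on $\CC$, with $\nu(W_f)>\nu(W_e)$. Color an edge $g$ red if $\nu(W_g)>\nu(W_e)$, and blue otherwise. Along an oriented cycle, both the $W_g$ and the $Z_g$ sum to zero, and $\nu(Z_g)=-\nu(W_g)$. So the minimum and the maximum of $\nu(W_g)$ are both attained at least twice, and we have a NAC-coloring. The first triangle is blue and the second is red. Any two matching edges lie on a 4-cycle with one edge of each triangle, so they have different colors. This is impossible for three edges.
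\end{proof}

We use two classification results. The first is due to Maehara and Tokushige.

\begin{theorem}[\cite{MT}; see also \cite{KO}]\label{thm:MT}
In every nontrivial motion of $K_{3,5}$, the two parts lie on two perpendicular lines at each time.
\end{theorem}

The second concerns the graph $Q_1$ with vertices $1,\dots,7$ and edges $13$, $14$, $15$, $23$, $24$, $26$, $37$, $47$, $56$, $57$, $67$.

\begin{theorem}[\cite{GLSeurocg,GLSclassification}]\label{thm:Q1}
In every nontrivial motion of $Q_1$, the vertices $5,6,7$ are collinear.
\end{theorem}

We conclude with some conventions on extending a motion to a larger graph. We always allow $I$ to be shrunk around a fixed time $t_0$. By analyticity, this does not affect which functions are constant. It then suffices to check injectivity at $t_0$. If $u\neq u'$ are vertices, any point off the line through $u(t_0)$ and $u'(t_0)$ is the initial value of an analytic semialgebraic function with constant distances from $u$ and $u'$. We say that this function is \emph{attached} to $u$ and $u'$. A choice of parameters is \emph{generic} if it avoids finitely many proper algebraic subsets.

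\section{Coupling and bracing}\label{sec:gadgets}

In this section we enlarge graphs in two ways. The first makes two edges turn together, and the second turns a parallelogram into a rhombus. Neither may create a new way of moving.

\begin{definition}
A graph $G$ is \emph{driven by} a subgraph $H$ if every motion of $G$ that is trivial on $H$ is trivial.
\end{definition}

This relation is transitive. To verify it, we assume that all vertices of $H$ are constant and show that the other vertices are constant too.

Let $e=pp'$ and $f=qq'$ be edges of $H$, with the ends named so that $p\neq q$. To \emph{couple} $e$ and $f$, we add vertices $p_1,p_2,r,r_1,r_2,q_1,q_2$, the triangles $pp_1p_2$, $rr_1r_2$, $qq_1q_2$, and the edges
\[
pr,\quad p_1r_1,\quad p_2r_2,\qquad rq,\quad r_1q_1,\quad r_2q_2,\qquad p'p_1,\quad q'q_1 ,
\]
see Figure~\ref{fig:couple}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
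\node[vertex,label=below:$p$] (p) at (0,0) {};
\node[vertex,label=left:$p'$] (pp) at (-1.3,0.2) {};
\node[vertex,label=above:$p_1$] (p1) at (-0.3,1.4) {};
\node[vertex,label=right:$p_2$] (p2) at (0.5,0.8) {};
\node[vertex,label=below:$r$] (r) at (2.6,0.7) {};
\node[vertex,label=above:$r_1$] (r1) at (2.3,2.1) {};
\node[vertex,label=right:$r_2$] (r2) at (3.1,1.5) {};
\node[vertex,label=below:$q$] (q) at (5.2,0) {};
\node[vertex,label=above:$q_1$] (q1) at (4.9,1.4) {};
\node[vertex,label=right:$q_2$] (q2) at (5.7,0.8) {};
\node[vertex,label=right:$q'$] (qq) at (7.2,1.1) {};
\draw[edge] (p)--(p1)--(p2)--(p) (r)--(r1)--(r2)--(r) (q)--(q1)--(q2)--(q)
 (p)--(r)--(q) (p1)--(r1)--(q1) (p2)--(r2)--(q2) (pp)--(p1) (qq)--(q1);
\draw[line width=1.6pt] (p)--node[below]{$e$}(pp) (q)--node[below]{$f$}(qq);
\end{tikzpicture}
\caption{Coupling the edges $e$ and $f$ by two prisms.}
\label{fig:couple}
\end{figure}

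\begin{lemma}\label{lem:couple}
Let $G$ arise from $H$ by coupling $e$ and $f$. Then $G$ is driven by $H$, and $e\sim f$ in every motion of $G$. Every motion of $H$ with $e\sim f$ extends to $G$.
\end{lemma}

\begin{proof}
In the order $p_1,p_2,q_1,q_2,r,r_1,r_2$, each new vertex has two neighbors that precede it or lie in $H$. So $G$ is driven by $H$, by Lemma~\ref{lem:basic}(\ref{it:dyad}). The triangles $pp'p_1$ and $qq'q_1$ and the two prisms give $e\sim pp_1\sim rr_1\sim qq_1\sim f$.

For the extension, attach $r$ to $p$ and $q$, and put
\[
p_i=p+c_iW_e,\qquad r_i=r+c_iW_e,\qquad q_i=q+c_iW_e\qquad (i=1,2)
\]
with constants $c_1,c_2\in\CC$. All new edges have constant length; for $q'q_1$ this follows from $e\sim f$. At time $t_0$, the seven new points are pairwise different, nonconstant affine functions of $(r(t_0),c_1,c_2)$. Hence a generic choice is injective.
\end{proof}

Now let $(u_1,v_1,u_2,v_2)$ be a 4-cycle of $H$. To \emph{brace} it, we add vertices $u_3,v_3,v_4,v_5$ and all missing edges $u_iv_j$, so that the cycle becomes part of a $K_{3,5}$.

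\begin{lemma}\label{lem:brace}
Let $G$ arise from $H$ by bracing a 4-cycle. Then $G$ is driven by $H$. If, in a motion of $G$, the cycle is a parallelogram whose edges do not all turn together, then its four edges have equal lengths. Every motion of $H$ in which these four edges have equal lengths extends to $G$.
\end{lemma}

\begin{proof}
Every new vertex has two neighbors in $H$, so $G$ is driven by $H$. In the situation of the second claim, the motion of $K_{3,5}$ is nontrivial. By Theorem~\ref{thm:MT}, the parallelogram has perpendicular diagonals, so it is a rhombus.

For the extension we use Dixon's motion. Four distinct points with four sides of length $\ell$ form a nondegenerate rhombus. Thus $u_{1,2}=m\pm x\varepsilon$ and $v_{1,2}=m\pm iy\varepsilon$, where $|\varepsilon|=1$ and $x,y$ are nowhere vanishing real functions with $x^2+y^2=\ell^2$. Put
\[
u_3=m+\varepsilon\sqrt{x^2+c},\qquad v_j=m+i\varepsilon\sqrt{y^2+c_j}\qquad(j=3,4,5)
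\]
with positive constants $c,c_j$. Each new edge has squared length $\ell^2+c$, $\ell^2+c_j$ or $\ell^2+c+c_j$. Generic constants give an injective realization at $t_0$.
\end{proof}

\section{Edges of equal length}\label{sec:equal}

A braced parallelogram imposes no condition when its edges turn together, and we have no control over which edges do so in a given motion. We overcome this with two reference edges $a\not\sim b$, since no edge can turn with both of them.

\begin{proposition}\label{prop:equal}
Let $(a,b)$ be a hinge of $H$, and let $e,f$ be edges of $H$ without a common vertex. By adding a bounded number of vertices and edges, one obtains a graph $G$ such that
\begin{enumerate}
\item\label{it:eq1} $G$ is driven by $H$,
\item\label{it:eq2} $\lambda(e)=\lambda(f)$ in every motion of $G$ with $a\not\sim b$, and
\item\label{it:eq3} every motion of $H$ with $\lambda(e)=\lambda(f)$ extends to $G$, whether or not $a\sim b$.
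\end{enumerate}
\end{proposition}

\begin{proof}
Write $e=x_1x_2$ and $f=x_4x_5$, and add a vertex $x_3$ adjacent to $x_2$ and $x_4$. For $i=1,\dots,5$, add three vertices and four edges that form a cycle
\[
R_i=(x_i,\;x_i^a,\;x_i^{ab},\;x_i^b).
\]
For $i=1,\dots,4$ and $c\in\{a,b\}$, add the edge $x_i^cx_{i+1}^c$. It closes a cycle
\[
P_i^c=(x_i,\;x_{i+1},\;x_{i+1}^c,\;x_i^c).
\]
Couple $x_ix_i^a$ and $x_i^bx_i^{ab}$ to $a$, couple $x_ix_i^b$ and $x_i^ax_i^{ab}$ to $b$, and couple $x_i^cx_{i+1}^c$ to $x_ix_{i+1}$. Finally, brace $R_1,\dots,R_5$ and $P_1^a,P_1^b,P_4^a,P_4^b$.

(\ref{it:eq1}) Suppose that the vertices of $H$ are constant. Then $x_3$ is constant. The edges of $R_i$ turn with $a$ or $b$, so the vertices of $R_i$ are constant. The remaining vertices are constant by Lemmas~\ref{lem:couple} and~\ref{lem:brace}.

(\ref{it:eq2}) By Lemma~\ref{lem:basic}(\ref{it:par}), each $R_i$ is a parallelogram. As it is braced, its four edges have a common length $\ell_i$. For each $i\leq 4$, there is $c\in\{a,b\}$ with $x_ix_{i+1}\not\sim c$. For this $c$, the cycle $P_i^c$ is a parallelogram, so $\ell_i=\ell_{i+1}$. For $i\in\{1,4\}$ this parallelogram is braced, which gives $\lambda(e)=\ell_1$ and $\lambda(f)=\ell_4$.

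(\ref{it:eq3}) Let $\ell=\lambda(e)=\lambda(f)$. Attach $x_3$ to $x_2$ and $x_4$ at a generic point. Let $A$ and $B$ be constant multiples of $W_a$ and $W_b$ with $|A|=|B|=\ell$, and put
\[
x_i^a=x_i+A,\qquad x_i^b=x_i+B,\qquad x_i^{ab}=x_i+A+B .
\]
The values $A(t_0)$ and $B(t_0)$ can be chosen independently on the circle of radius $\ell$. A difference between a new point and any other point either equals some $x_i-x_j\neq0$ or depends nontrivially on these two values. Hence a generic choice is injective. Edges to be coupled turn together, and cycles to be braced have four edges of length $\ell$. So Lemmas~\ref{lem:couple} and~\ref{lem:brace} extend the motion to $G$, one operation at a time.
\end{proof}

\section{Universality of proper flexible labelings}\label{sec:universality}

We now show that equalities of lengths suffice to express all semialgebraic conditions. A \emph{cone} is a subset of $\RR_+^k$ that is invariant under multiplication by positive scalars. An \emph{existential formula} is an existentially quantified Boolean combination of polynomial equations and inequalities over $\RR$, written with $+$, $-$, $\cdot$ and integer constants in binary.

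\begin{lemma}\label{lem:normal}
Let $\Sigma\subseteq\RR_+^k$ be a cone given by an existential formula. One can compute in polynomial time a system of equations of the forms
\[
x+y=z\qquad\text{and}\qquad x^2+y^2=z^2
\]
such that $\Sigma$ is the projection of its set of positive solutions to variables $x_1,\dots,x_k$.
\end{lemma}

\begin{proof}
Such a system is homogeneous. So it suffices to consider solutions with $x_1=1$, and $x_1$ may serve as the constant $1$.

Move all negations to the atoms. Replace $g>0$, $g\geq0$ and $g\neq0$ by $gy^2-1=0$, $g-y^2=0$ and $gy-1=0$, each time with a new quantified variable $y$. Combine the resulting equations by sums of squares and by products. The formula becomes $\exists\mathbf y\colon g(\mathbf x,\mathbf y)=0$, where $g$ is computed from the variables by polynomially many ring operations.

Write each quantified variable as a difference of two positive variables and $x_i$ as $(x_i+1)-1$, and carry every intermediate result as a difference of two positive numbers. Then only additions and multiplications of positive numbers occur. Introduce a variable for each of these numbers, using the same variable for the two parts of $g$. This gives equations $x+y=z$ and $xy=z$. Finally, $xy=z$ is equivalent to
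\[
(x+y)^2+z^2+1^2=x^2+y^2+(z+1)^2 ,
\]
which is expressed by six equations of the required forms in further positive variables.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a graph with at least two edges, and let $\Sigma\subseteq\RR_+^{E_H}$ be a cone given by an existential formula. One can compute in polynomial time a generically rigid graph $G\supseteq H$ such that
\begin{enumerate}
\item\label{it:m1} every nontrivial motion of $G$ restricts to a nontrivial motion of $H$ with labeling in $\Sigma$, and
\item\label{it:m2} every motion of $H$ with labeling in $\Sigma$ extends to $G$.
\end{enumerate}
In particular, $\{\lambda|_{E_H}\colon\lambda\in\Lambda_G\}=\Sigma\cap\Lambda_H$.
\end{theorem}

\begin{proof}
Take the system of Lemma~\ref{lem:normal}. With each equation $x+y=z$, include also $x^2+h^2=z^2$ and $y^2+h'^2=z^2$ in new variables $h,h'$. This does not change the projection.

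We represent each equation by a graph whose edges are marked by variables, and consider injective realizations in which each edge has the length marked on it.
\begin{itemize}
\item For $x^2+y^2=z^2$, take a wheel with hub $m$ and rim $(u,v,u',v')$. Mark the rim edges by $z$, the edges $mu,mu'$ by $x$, and $mv,mv'$ by $y$. In a realization the rim is a rhombus. The hub is equidistant from both pairs of opposite corners, so it is the center. Hence a realization exists if and only if $x^2+y^2=z^2$.
\item For $x+y=z$, take a triangle $pqr$ with $pq$, $qr$, $pr$ marked by $x$, $y$, $z$. Add two vertices $s,s'$ adjacent to $p,q,r$. Mark the pairs $\{ps,ps'\}$, $\{qs,qs'\}$, $\{rs,rs'\}$ by three new variables. In a realization, $p,q,r$ lie on the perpendicular bisector of $s$ and $s'$. The two additional equations give $z>x$ and $z>y$, hence $z=x+y$. Conversely, if $z=x+y$, then a realization exists for suitable values of the three new variables.
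\end{itemize}
Thus $\Sigma$ is the projection of the set of positive values of the variables for which all marked graphs have injective realizations.

For a hinge $(a,b)$ of $H$, we enlarge the current graph, initially $H$, by the following \emph{block}. Add a new edge $e_x$ for every variable $x$ and a copy of every marked graph, all on disjoint sets of new vertices. Join each of these vertices to both ends of $a$. Then apply Proposition~\ref{prop:equal}, with the hinge $(a,b)$, to every pair $(e,e_x)$ in which $e$ is an edge marked by $x$ or the edge of $H$ corresponding to $x$. Let $G$ be the result of adding one block for each hinge of $H$. The construction takes polynomial time.

By Lemma~\ref{lem:basic}(\ref{it:dyad}) and Proposition~\ref{prop:equal}(\ref{it:eq1}), $G$ is driven by $H$. So a nontrivial motion of $G$ is nontrivial on $H$, and $a\not\sim b$ for some hinge $(a,b)$ of $H$. In the block of this hinge, the numbers $\lambda(e_x)$ are values of the variables for which all marked graphs are realized injectively, by Proposition~\ref{prop:equal}(\ref{it:eq2}). They agree with $\lambda$ on $E_H$. This proves~(\ref{it:m1}).

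For~(\ref{it:m2}), we extend the motion block by block. Assume that the ends of $a$ are constant. Choose values of the variables that extend $\lambda|_{E_H}\in\Sigma$ and for which the marked graphs have injective realizations. Place each marked graph and each edge $e_x$ with these lengths in a constant position, translated by its own generic vector. The resulting motion is injective at $t_0$, and Proposition~\ref{prop:equal}(\ref{it:eq3}) extends it to the rest of the block.

Finally, in every nontrivial motion of $G$, two distinct edges have the same length. This fails for generic realizations, so $G$ is generically rigid.
\end{proof}

The theorem identifies all sets of lengths that a graph can force.

\begin{corollary}\label{cor:cones}
A set $\Sigma\subseteq\RR_+^k$ has the form $\{(\lambda(e_1),\dots,\lambda(e_k))\colon\lambda\in\Lambda_G\}$ for some graph $G$ with distinct edges $e_1,\dots,e_k$ if and only if it is a semialgebraic cone defined over~$\QQ$. The graph can be chosen generically rigid.
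\end{corollary}

\begin{proof}
A labeling is proper flexible exactly when, for some two vertices, the distances in compatible injective realizations fill an interval. This is a first-order condition, so necessity follows from the Tarski--Seidenberg theorem. For sufficiency, apply Theorem~\ref{thm:main} to the cone $\Sigma\times\RR_+$ and a path $H$ with $k+1$ edges, for which $\Lambda_H=\RR_+^{k+1}$.
\end{proof}

For instance, for every positive real algebraic number $\xi$ there is a movable graph in which two fixed edges have length ratio $\xi$ in \emph{all} proper flexible labelings. More generally, any linkage with algebraic lengths can be singled out up to scaling. This gives a version of Kempe's theorem without lengths.

\begin{corollary}\label{cor:kempe}
Let $\Gamma\subset\RR^2$ be an algebraic curve defined over $\QQ$ with infinitely many real points. There is a generically rigid graph with vertices $o,o_1,o_2,v$ such that, in every nontrivial motion, $o_1-o$ and $o_2-o$ are perpendicular and of equal length, and $v$ lies on $\Gamma$ in the coordinates that they define. In some motion, $v$ traces an arc of $\Gamma$.
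\end{corollary}

\begin{proof}
By Kempe's theorem~\cite{Kempe,KM,Abbott}, there is a linkage with some pinned vertices in which the positions of a vertex $v$ form a subset of $\Gamma$ containing an arc. For a fixed graph, this is a first-order property of the lengths and the pins, so we may take them to be algebraic. Add pins $o,o_1,o_2$ at $(0,0),(1,0),(0,1)$. Choose an analytic semialgebraic arc of realizations along which $v$ moves, and identify vertices that coincide along it. Join all pins to each other and keep their connected component, which contains $v$. We obtain a graph $H$ with a labeling $\lambda_0\in\Lambda_H$. Apply Theorem~\ref{thm:main} with $\Sigma=\RR_+\lambda_0$.
\end{proof}

The class $\ER$ consists of the problems that reduce in polynomial time to deciding the truth of an existential formula without free variables. It contains NP, and the inclusion is widely believed to be strict; see~\cite{Compendium}.

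\begin{theorem}\label{thm:complexity}
Deciding whether a graph is movable is $\ER$-complete, even for generically rigid graphs.
\end{theorem}

\begin{proof}
Let $\Phi$ be an existential sentence and $H$ a path with two edges. As a condition on $\RR_+^{E_H}$, the sentence defines the whole space or the empty set. The graph given by Theorem~\ref{thm:main} is therefore movable if and only if $\Phi$ is true.

For membership, let $G$ have $n$ vertices. Normalize realizations so that a fixed edge starts at $0$ and ends on the positive real axis. Let $X$ be the set of $2n$-tuples of normalized injective realizations that all induce the same labeling. It has a quantifier-free description of polynomial size. If $G$ is not movable, then the projection of $X$ to the first realization has finite fibers, so $\dim X\leq2n-3$. If $G$ is movable, then $X$ contains the $2n$-th power of an arc, so $\dim X\geq2n$. By a theorem of Koiran~\cite{Koiran}, deciding whether a semialgebraic set given over the integers has at least a given dimension is in $\ER$.
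\end{proof}

\begin{remark}
Hardness persists for graphs of bounded degree. In the reduction, $H$ has a single hinge, and we change its block in three ways. First, join each vertex of the marked graphs and of the edges $e_x$ to the two preceding such vertices, starting from the ends of $a$. Second, replace $e_x$ by a sequence of disjoint edges, one for each occurrence of $x$, and apply Proposition~\ref{prop:equal} also to consecutive ones. Third, in each application of Proposition~\ref{prop:equal} after the first, use the hinge $(x_1x_1^a,x_1x_1^b)$ created by the preceding application; its edges turn with $a$ and $b$. The proof of Theorem~\ref{thm:main} is unaffected, and each vertex takes part in a bounded number of operations.
\end{remark}

\section{Motion families of Laman graphs}\label{sec:laman}

The graphs constructed so far have many more edges than rigidity requires. In a Laman graph, a single closing edge has to enforce all conditions simultaneously. We achieve this by driving different parts of the graph with functions of very different algebraic degrees, so that their errors cannot cancel.

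Let $\T$ be a nonempty set of three-element subsets of $\{1,\dots,m\}$. A \emph{configuration of type} $\T$ is an $m$-tuple of distinct points in the plane in which every triple from $\T$ is collinear.

\begin{theorem}\label{thm:laman}
Given $\T$, one can compute in polynomial time a Laman graph $G$ with vertices $p_1,\dots,p_m$ and edges $p_1p_2$, $p_1p_j$, $p_2p_j$ $(j\geq3)$ that has the following property. There is a Zariski open set $U\subseteq\RR^{E_G}$ such that the positions of $(p_1,\dots,p_m)$ in nontrivial motions of $G$ with labeling in $U$ are exactly the configurations of type $\T$.
\end{theorem}

The functions of large degree come from a chain of quadrilaterals. Let $C_N$ consist of an edge $p_1p_2$, a path $(w_0,\dots,w_N)$, and the edges $w_jp_1$ for even $j$ and $w_jp_2$ for odd $j$.

\begin{lemma}\label{lem:chain}
There is a nonempty Zariski open set $U_N$ of labelings of $C_N$, invariant under scaling, with the following property. In every motion with labeling in $U_N$, with $p_1,p_2$ constant and $w_0$ nonconstant, $w_j$ has algebraic degree $2^j$ over $F(w_0)$ for all $j\leq N$.
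\end{lemma}

\begin{proof}
Put $p_1=0$ and $p_2=\lambda(p_1p_2)$, allow nonzero complex lengths, and treat $w_i$ and $\overline{w_i}$ as independent unknowns. Let $K=\CC(w_0)$ be the function field of the circle on which $w_0$ lies. Let $S_j$ be the set of solutions $(w_1,\dots,w_j)$ of the edge equations over $\overline K$. Call $\lambda$ \emph{good} if, for each $j$, the set $S_j$ is a single Galois orbit over $K$ with $2^j$ elements, and these give distinct points $w_j$. Good labelings have the required property, and they form a set invariant under scaling. This set is constructible, since irreducibility and the number of points of fibers are constructible conditions in algebraic families~\cite[\S9.7]{EGA}. It therefore suffices to show that it is Zariski dense, and to let $U_N$ be its interior.

Suppose that the lengths up to $w_{j-1}$ are good. Let $q\in\{p_1,p_2\}$ be adjacent to $w_j$, and put $\alpha=\lambda(w_{j-1}w_j)$ and $\beta=\lambda(qw_j)$. Let $L$ be the field generated over $K$ by an element of $S_{j-1}$. The squared distance $d\in L$ of $w_{j-1}$ from $q$ is nonconstant, because $w_{j-1}$ is nonconstant and lies on a circle about the other one of $p_1,p_2$. The discriminant of~\eqref{eq:dyad} is
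\[
\bigl(d-(\alpha+\beta)^2\bigr)\bigl(d-(\alpha-\beta)^2\bigr).
\]
For generic $(\alpha,\beta)$ it has a simple zero on the curve with function field $L$, so it is not a square in $L$. Then $S_j$ is one orbit with $2^j$ elements.

If two solutions with different $w_{j-1}$ give the same $w_j$, then $w_j$ lies on the bisector of the two positions of $w_{j-1}$. This line meets the circle of radius $\beta$ about $q$ in at most two points, and each of them determines $\alpha^2$. So for every $\beta\neq0$, only finitely many $\alpha$ must be excluded. Density follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laman}]
Let $k=|\T|$ and $N_i=20i^2$. Start with the stated edges on $p_1,\dots,p_m$ and the chain $C_N$ with $N=N_k$. An \emph{inversor} with center $p$, pivot $q$ and input $w$ consists of four new vertices $x,y,y',x'$ and the edges
\[
xw,\quad xq,\qquad yx,\quad yp,\qquad y'x,\quad y'p,\qquad x'y,\quad x'y' .
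\]
Its \emph{output} is $x'$. Put $u_0=p_1$ and $u_{k+1}=p_2$. For $i=1,\dots,k$, let $p,q,r$ be the vertices of the $i$-th triple, and add ten vertices:
\begin{itemize}
\item a first inversor, with center $p$, pivot $q$ and input $w_0$,
\item a second inversor, with center $p$, pivot $r$ and input $w_{N_i}$,
\item a vertex $s_i$ adjacent to both outputs, and a vertex $u_i$ adjacent to $s_i$ and $u_{i-1}$.
\end{itemize}
Finally, add the closing edge $u_ku_{k+1}$. Each vertex other than $p_1,p_2,w_0$ was introduced with two edges, so $|E_G|=2|V_G|-3$. Let $U$ be the set of labelings whose restriction to $C_N$ lies in $U_N$.

\smallskip
\emph{Motions give configurations.} Consider a nontrivial motion with labeling in $U$ and with $p_1,p_2$ constant. By Lemma~\ref{lem:basic}(\ref{it:dyad}), all $p_j$ are constant, and $w_0$ is not, since otherwise every vertex would be constant. So $w_j$ has algebraic degree $2^j$ over $K=F(w_0)$. In particular, no $w_j$ is constant.

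Consider an inversor with center $p$, pivot $q$ and input $w$. The vertex $y$ is adjacent to $x'$ and $p$, the vertex $x$ to $y$ and $q$, and $w$ to $x$ and one of $p_1,p_2$. Hence $w$ has algebraic degree at most $2^3$ over $F(x')$, and $x'$ is nonconstant.

The edges of the inversor other than $xw$ give seven quadratic equations with constant coefficients for the eight coordinates of $x,y,y',x'$. Where the squared distances of $x$ from $p$ and of $y$ from $y'$ are nonzero, the complex solutions have finite fibers over the circle containing $x$. So the Zariski closure of the motion of these four vertices is an irreducible component of the solution set. By B\'ezout's inequality and projection, $(x',\overline{x'})$ lies on an irreducible curve $\Gamma\subset\CC^2$ of degree at most $2^7$.

Suppose that $x'$ is adjacent to $s_i$ and that $s_i$ is nonconstant. Then $(x',\overline{x'})$ also lies on the irreducible conic $(X-s_i)(Y-\overline{s_i})=\lambda(x's_i)^2$. This conic is not defined over $\CC$, so it differs from $\Gamma$, and the two curves have at most $2^8$ common points over $\overline{F(s_i)}$. Thus $x'$ has algebraic degree at most $2^8$ over $F(s_i)$. We have shown:
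\begin{equation}\label{eq:small}
\text{if $s_i$ is nonconstant, then $w_{N_i}$ has algebraic degree at most $2^{11}$ over $F(s_i)$.}
\end{equation}

We prove by downward induction that $s_i$ and $u_i$ are constant for $i=k,\dots,1$. Assume that $u_{i+1}$ is constant, as it is for $i=k$. Let $L$ be the field generated by the following list of vertices: $w_0,\dots,w_{N_{i-1}}$, the ten vertices of each earlier triple, the first inversor of the $i$-th triple, then $u_i$, and then $s_i$. Each of them except $w_0$ has two neighbors that are constant or precede it in the list. For $u_i$ these are $u_{i-1}$ and $u_{i+1}$; for $s_i$ they are $u_i$ and the output of the first inversor. Hence
\[
[L:K]\leq2^{N_{i-1}+10(i-1)+6}.
\]
If $s_i$ were nonconstant, then \eqref{eq:small} would give $N_i\leq N_{i-1}+10i+7$. But $N_i-N_{i-1}=40i-20>10i+7$. So $s_i$ is constant. Then $u_i$ has the constant neighbors $s_i$ and $u_{i+1}$, which completes the induction.

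Now the mutual distances of $p,q,s_i$ are constant. The vertices $(x,x',y,y',q,s_i,p)$, taken for the first inversor and numbered $1,\dots,7$, therefore perform a nontrivial motion of $Q_1$. By Theorem~\ref{thm:Q1}, the points $p,q,s_i$ are collinear. The second inversor shows in the same way that $p,r,s_i$ are collinear. Since $s_i\neq p$, the points $p,q,r$ are collinear.

\smallskip
\emph{Configurations give motions.} Fix a configuration of type $\T$. Choose the points $w_j(t_0)$ generically. The induced labeling of $C_N$ lies in $U_N$, because the lengths other than $\lambda(p_1p_2)$ range over a set with nonempty interior and $U_N$ is invariant under scaling. Let $w_0$ rotate about $p_1$, and attach each further $w_j$ to its two earlier neighbors.

Consider the $i$-th triple $p,q,r$. In each of its two inversors, attach $x$ to the input and the pivot at a generic point. Then choose a generic constant point $s_i$ on the line through $p,q,r$. We describe the first inversor; the second is the same with $r$ in place of $q$. Define a real number $\kappa\neq0$ and the function $x'$ by
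\[
s_i-p=\frac{\kappa\,(q-p)}{|q-p|^2-|x-q|^2},\qquad x'=p+\frac{\kappa}{\;\overline{x-p}\;}.
\]
The inversion $x\mapsto x'$ maps the circle about $q$ through $x$ to a circle about $s_i$, so $|x'-s_i|$ is constant. As $s_i$ varies, $s_i$ and the two outputs at time $t_0$ run through three different lines containing $p$. A generic $s_i$ thus creates no coincidence.

Let $y$ and $y'$ move on the perpendicular bisector of $x$ and $x'$, at generic constant distances from $x$ that exceed $\frac12|x(t_0)-x'(t_0)|$. Then $|y-x'|=|y-x|$ is constant. So is $|y-p|$, since $|y-p|^2-|y-x|^2=\kappa$ is the power of $p$ with respect to the circle about $y$ through $x$ and $x'$. The same holds for $y'$. This is Peaucellier's mechanism. Finally, let $u_i$ be a generic constant point. We obtain a nontrivial motion of $G$ with labeling in $U$.

\smallskip
\emph{The graph is Laman.} Suppose that $G$ is not generically rigid. Then some realization with labeling in $U$, in which a triple of $\T$ is not collinear, lies on a nontrivial motion. We have shown this to be impossible. So $G$ is generically rigid, and it has $2|V_G|-3$ edges.
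\end{proof}

Combining the theorem with von Staudt's constructions gives a statement about the classification itself.

\begin{corollary}\label{cor:murphy}
Let $X\subseteq\RR^d$ be the zero set of finitely many polynomials over $\QQ$, and let $Y$ be an irreducible component of $X$. There are a Laman graph $G$, a motion family $\Lambda$ of $G$, and a rational map $\pi\colon\RR^{E_G}\dashrightarrow\RR^d$ defined over $\QQ$ that maps $\Lambda$ dominantly to $Y$.
\end{corollary}

\begin{proof}
The set $Y$ is defined over the real algebraic numbers. Choose $\xi\in Y$ outside the countably many proper subvarieties of $Y$ defined over this field. Write each equation of $X$ as an equality of two results of a computation by additions and multiplications, starting from $0$, $1$ and the coordinates. Evaluate these computations at $\xi$. Take one point on a line $\ell$ for each distinct value that occurs, including $p_1,p_2$ for $0,1$, and a further point $p_3$ for $\infty$. Put all triples $\{1,2,j\}$ with $p_j$ on $\ell$ into $\T$.

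We recall Desargues' involution theorem~\cite{Coxeter}. If no vertex of a complete quadrangle lies on $\ell$, then its three pairs of opposite sides meet $\ell$ in three pairs of a projective involution. Conversely, any three disjoint pairs of an involution arise in this way, where a fixed point counts as a pair. Since the collineations fixing $\ell$ pointwise are transitive off $\ell$, the quadrangle can be chosen to avoid the line at infinity and any given finite set of points.

An addition $x+y=z$ with $x,y\neq0$ says that the disjoint pairs $\{\infty,\infty\}$, $\{x,y\}$, $\{0,z\}$ belong to an involution. A multiplication $xy=z$ with $x,y\notin\{0,1\}$ says the same of $\{0,\infty\}$, $\{x,y\}$, $\{1,z\}$. For each such operation, add four new points for a quadrangle, and put the six corresponding triples into $\T$. The remaining operations, and the equations of $X$, hold automatically because equal values share a point.

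Consider a configuration of type $\T$ in which the quadrangle points are off the line $\ell=p_1p_2$. No three points of a quadrangle are collinear, since otherwise two points of $\ell$ from disjoint pairs would coincide. So, in the projective coordinate on $\ell$ with $p_1,p_2,p_3$ at $0,1,\infty$, the $d$ input points form a point of $X$. Conversely, values that agree at $\xi$ agree on all of $Y$. Hence every point of $Y$ at which the distinct values remain distinct arises in this way, and these points are Zariski dense in $Y$.

Take $G$ and $U$ from Theorem~\ref{thm:laman}. Let $U'\subseteq U$ be the Zariski open set on which the triangle $p_1p_2p_j$ is nondegenerate for every quadrangle point $p_j$. For $p_j$ on $\ell$, the projective coordinate is
\[
\frac{\tau_j(1-\tau_3)}{\tau_j-\tau_3},\qquad\text{where}\quad
\tau_j=\frac{\lambda(p_1p_2)^2+\lambda(p_1p_j)^2-\lambda(p_2p_j)^2}{2\,\lambda(p_1p_2)^2}
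\]
and $\lambda(p_jp_j)=0$. Let $\pi$ consist of these coordinates for the input points. Then $\pi(\Lambda_G\cap U')$ lies in $X$ and contains a dense subset of $Y$. In each motion family that meets $U'$, the points of $\Lambda_G\cap U'$ are Zariski dense. The closures of the images of these finitely many families are thus irreducible subsets of $X$ that cover $Y$. One of them equals $Y$.
\end{proof}

Taking for $Y$ a point, we obtain motion families of Laman graphs on which a cross-ratio of four collinear vertices equals any prescribed real algebraic number other than $0$ and $1$. Taking a curve of positive genus, we obtain motion families that have no rational parametrization.

\section{Conclusion}

The existence of a flexible labeling is certified by a NAC-coloring. Requiring injective realizations changes the nature of the problem: it becomes as hard as solving arbitrary polynomial systems over the reals, and the admissible lengths can be subject to any semialgebraic condition that is defined over $\QQ$ and invariant under scaling.

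Two questions remain open. Theorem~\ref{thm:main} controls a projection of $\Lambda_G$, and we do not determine which sets occur as $\Lambda_G$ itself. Theorem~\ref{thm:laman} controls only the motion families that meet $U$, and its graphs may have other motions. It therefore does not settle the complexity of movability for Laman graphs.

\end{document}
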